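\documentclass{article}

\parskip \smallskipamount

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{A short proof of macroscopic outflow for Activated Random Walks in dimension~1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Forien proved that, when one-dimensional Activated Random Walks are stabilized in a long segment, the mean fraction of particles lost stays positive if and only if the density~$\zeta$ exceeds the critical density~$\zeta_c$.
We give a short proof of this theorem.
We compare the flow out of one end of the segment with a queue. Taking expectations then shows that~$n$ sites retain at most~$\zeta_c n$ particles on average, for every~$n$ and every initial configuration of active particles.
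The argument covers all nearest-neighbour walks and also gives the exact loss per site, which is~$(\zeta-\zeta_c)^+$.
\end{abstract}

\par\noindent \emph{Keywords and phrases.} Activated random walks, critical density, least action principle.
\par\noindent MSC 2020 \emph{subject classifications.} 60K35, 82B26.

\section{Introduction}

The first two subsections fix the notation and recall what we need about the phase transition.
The results are stated in Subsection~\ref{sec_results} and compared with earlier work in Subsection~\ref{sec_earlier}.
Section~\ref{sec_sketch} outlines the argument, and the complete proof occupies Sections~\ref{sec_tools} to~\ref{sec_main}.

\subsection{Presentation of the model}

Activated Random Walks are a standard model of self-organized criticality; see the surveys~\cite{Rolla20,LS24}.
Each site of~$\Z$ holds finitely many particles, which are active or asleep.
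An active particle jumps at rate~$1$, to the left neighbour with probability~$q$ and to the right neighbour with probability~$1-q$.
While alone on its site it falls asleep at rate~$\lambda$, and it then stays in place until another particle lands there and wakes it.

Throughout, $\lambda\in(0,\infty)$ and~$q\in[0,1]$ are fixed, and~$p=\lambda/(1+\lambda)$.
Initial configurations contain only active particles, so they are functions with values in~$\N=\{0,1,2,\dots\}$.
We write~$\|\sigma\|$ for the number of particles in a configuration~$\sigma$.

\subsection{Phase transition}

The system on~$\Z$ \emph{fixates} if the state of each site is eventually constant, and \emph{stays active} otherwise.
The critical density is defined by the following theorem of Rolla, Sidoravicius and Zindy, which we need only for i.i.d.\ configurations.

\begin{theorem}[\cite{RSZ19}]
\label{thm_RSZ}
There is a number~$\zeta_c=\zeta_c(\lambda,q)$ such that the system started from an i.i.d.\ configuration of finite mean~$\zeta$ almost surely fixates if~$\zeta<\zeta_c$, and almost surely stays active if~$\zeta>\zeta_c$.
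\end{theorem}

Now let~$V_n=\{1,\dots,n\}$ and~$\sigma:V_n\to\N$.
Run the system from~$\sigma$, killing the particles that jump out of~$V_n$, until no active particle is left.
Let~$M(\sigma)$ be the number of particles killed, and let~$S(\sigma)=\|\sigma\|-M(\sigma)$ be the number that remain.
When~$\sigma$ is the restriction to~$V_n$ of an i.i.d.\ configuration~$\eta_0$, we write~$M_n$ and~$S_n$.
Rolla and Tournier~\cite{RT18} showed that the system stays active if~$\limsup\E[M_n]/n>0$, and Forien~\cite{For24} proved a converse away from the critical point.

\subsection{Main results}
\label{sec_results}

Our purpose is to give a simple proof of Forien's result~\cite[Theorem~3]{For24}, which is the first assertion below.

\begin{theorem}
\label{thm_main}
Let~$\lambda>0$ and~$q\in[0,1]$, and let~$\eta_0$ be i.i.d.\ with finite mean~$\zeta$. Then
\[
\zeta\ >\ \zeta_c
\quad\Longleftrightarrow\quad
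\liminf_{n\to\infty}\,\frac{\E[M_n]}{n}\ >\ 0\,.
\]
More precisely, $\E[M_n]\geq(\zeta-\zeta_c)n$ for every~$n\geq1$, and~$M_n/n\to(\zeta-\zeta_c)^+$ in~$L^1$.
\end{theorem}

For infinite mean there is nothing to prove, since~$S_n\leq n$.
The substance of Theorem~\ref{thm_main} lies in the following inequality.

\begin{theorem}
\label{thm_retain}
For every~$n\geq1$ and every~$\sigma:V_n\to\N$, we have~$\E[S(\sigma)]\leq\zeta_c\,n$.
\end{theorem}

A single particle on a single site gives the bound~$\zeta_c\geq p$ of~\cite{RS12}.
Also, if~$\|\sigma\|\geq\zeta n$ and~$0\leq\varepsilon<\zeta$, Markov's inequality gives
\[
\PP\big(M(\sigma)\leq\varepsilon n\big)\ \leq\ \frac{\zeta_c}{\zeta-\varepsilon}\,.
\]
For~$\varepsilon=0$ this is~\cite[Theorem~5]{For24}.
It implies~\cite[Theorem~4]{For24} as well: in the range considered there~$\varepsilon\leq\zeta/4$ and~$\zeta\geq p$, so the right-hand side is at most~$(1+4\varepsilon/p)\,\zeta_c/\zeta$.

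\subsection{Earlier work and some perspectives}
\label{sec_earlier}

The proof in~\cite{For24} first bounds the probability that no particle exits.
To do so it couples a random block configuration on~$\Z$ with a second, coarse-grained system of Activated Random Walks, and applies Theorem~\ref{thm_RSZ} in its version for ergodic configurations.
It then passes from no exit to few exits by a comparison lemma and the trapping procedure of~\cite{RS12}, and it uses~\cite{RT18} for the other implication.

Hoffman, Johnson and Junge~\cite{HJJ1,HJJ2} later proved the density and hockey stick conjectures for symmetric walks, by encoding odometers in a percolation process.
Forien~\cite{For25} gave a more elementary proof of these conjectures, valid for~$0<q<1$ and based on superadditivity.
That proof takes the outflow bound of~\cite{For24} as an input in order to identify the limiting density with~$\zeta_c$.
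The value of the limit in Theorem~\ref{thm_main} is thus not new, and Theorem~\ref{thm_retain} with~$n+1$ in place of~$n$ on the right can be deduced from~\cite{For25}.

Our contribution is the proof, which needs no coarse-graining, trapping, percolation process or concentration estimate.
It imports only Theorem~\ref{thm_RSZ} and the standard description of fixation by the odometer.
The new step is the decoupling in Lemma~\ref{lem_cut}, which leads to the queue inequality of Proposition~\ref{prop_queue}.
We do not recover the exponential bounds of~\cite{HJJ1}.

Several ideas are borrowed, although we prove what we use.
The toppling order in Lemma~\ref{lem_wall} comes from~\cite[Lemma~3]{For24}, and the thinning in Subsection~\ref{sec_reciprocal} from~\cite[Proposition~1]{For24}.
Walking surplus particles out of a segment, as in Lemma~\ref{lem_extra}, is a device of~\cite{LL24,For24,For25}.
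The least action principle goes back to~\cite{FLP10} for sandpiles, and we use it in essentially the form of~\cite{HJJ1}.
The closest relatives of Lemma~\ref{lem_cut} are the superadditivity argument of~\cite{HJJ1}, which continues an optimal path in an independent environment, and the comparison of two neighbouring segments in~\cite{For25}.
Finally, for totally directed walks the flow obeys an exact queue recursion, which underlies the argument of Hoffman and Sidoravicius presented in~\cite{CRS14}.

\section{Sketches of the proofs}
\label{sec_sketch}

\subsection{Sketch of the proof of Theorem~\ref{thm_retain}}

Start from a Poisson configuration of density~$\rho>\zeta_c$, and let~$X_N$ be the number of particles that leave~$V_N$ by its left end.
This flow is non-decreasing in~$N$ and, after reflecting the line if necessary, it tends to infinity.

Think of~$X_{n+N}$ as the flow~$X_N$ after it has crossed~$n$ further sites, which add~$\rho n$ particles to it on average.
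For an upper bound in distribution, we may pretend that these sites use the incoming particles to set up any configuration~$\sigma$ we like, keep~$S(\sigma)$ of them, and pass on all the others.
If~$\E[S(\sigma)]$ were larger than~$\rho n$, the mean flow would decrease, which is impossible.

The difficulty is that the first~$n$ sites also send particles back to the right, where they can trigger further flow.
We do not follow this exchange.
Instead, looking only at the left piece, we find the largest net inflow~$F$ that it can accept while emitting at most~$t$ particles on its left.
The right piece is independent of~$F$, and its net outflow to the left is stochastically at most~$X_N$, however many particles we send into it.
When this net outflow is at most~$F$, the odometers of the two pieces can be glued, and least action gives~$X_{n+N}\leq t$.

\subsection{Obtaining Theorem~\ref{thm_main}}

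The lower bound on~$\E[M_n]$ is Theorem~\ref{thm_retain} averaged over the initial configuration.
For the upper bound, we thin the configuration to a subcritical density, at which the outflow is tight.

\subsection{Higher dimension or longer jumps}

The gluing uses the fact that the two pieces communicate through a single edge, and Lemma~\ref{lem_wall} uses the fact that a particle cannot skip a site.
We make no claim beyond nearest-neighbour walks on~$\Z$.

\section{The site-wise representation of the model}
\label{sec_tools}

This section contains only standard material~\cite{RS12,Rolla20}.
We write~$U\preceq U'$ when~$U$ is stochastically dominated by~$U'$.

\subsection{Topplings and odometers}

Each site~$x$ carries a stack of instructions~$\tau_{x,1},\tau_{x,2},\dots$.
These are independent of one another and of the initial configuration, and each says \emph{sleep}, \emph{left} or \emph{right}, with respective probabilities~$p$, $(1-p)q$ and~$(1-p)(1-q)$.

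Let~$I$ be a finite segment, outside of which particles are killed.
To \emph{topple}~$x\in I$ is to execute the first unused instruction at~$x$.
A jump instruction moves one particle and wakes any sleeper at its destination.
A sleep instruction puts the particle at~$x$ to sleep if it is alone, and otherwise has no effect.
The toppling is \emph{legal} if~$x$ holds an active particle.
It is \emph{acceptable} if~$x$ holds any particle, a sleeping one being woken first.
The \emph{odometer} of a sequence of topplings counts the topplings at each site, and the sequence \emph{stabilizes}~$I$ if it leaves no active particle there.

When~$q>0$ we also consider~$V_n$ \emph{with a wall}.
This means that the instruction \emph{right} at site~$n$ is read as a jump from~$n$ to~$n$, called a \emph{bounce}, so that particles are killed only on the left.

Suppose that no particle is asleep.
To \emph{walk} a particle to a target is to move it by acceptable topplings until it first gets there.
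Afterwards the other particles are where they were, and again none is asleep.
With or without a wall, walking a particle out of the segment almost surely takes finitely many steps.

Our toppling procedures choose each site to topple from the initial configuration and the instructions already read.
Hence, at each stage, the unread instructions are \emph{fresh}: they have the original law and are independent of the past.

\subsection{Least action and monotonicity}

The definitions and the lemma that follow apply with or without a wall.
Given an initial configuration~$\eta$ and a function~$u:I\to\N$, select the first~$u(y)$ instructions at each site~$y\in I$.
The \emph{balance} at~$x\in I$ is
\[
b_u(x)\ =\ \eta(x)+\#\{\text{selected jumps to }x\}-\#\{\text{selected jumps from }x\}\,.
\]
We call~$u$ a \emph{supersolution} for~$\eta$ if, for every~$x\in I$,
\[
b_u(x)\ \leq\ \mathbf 1\{u(x)\geq1\text{ and }\tau_{x,u(x)}\text{ is a sleep instruction}\}\,.
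\]
Negative balances are allowed.

\begin{lemma}[Least action]
\label{lem_least}
The odometer of an acceptable sequence that stabilizes~$I$ is a supersolution.
The odometer of a legal sequence is bounded above by every supersolution.
\end{lemma}

\begin{proof}
After an acceptable sequence, the balance at~$x$ is the number of particles at~$x$.
If the sequence stabilizes~$I$, then~$x$ is empty or holds one sleeper, and in the second case the last instruction executed at~$x$ was a sleep.

Now let~$u$ be a supersolution, and suppose that a legal sequence has reached an odometer~$h\leq u$ with~$h(x)=u(x)$.
It suffices to show that~$x$ holds no active particle.
The number of particles at~$x$ is~$b_h(x)\leq b_u(x)$.
If it is positive, then it equals~$1$ and the last instruction executed at~$x$ was a sleep.
There was a particle at~$x$ at that moment, and none has left since.
So that particle was alone, fell asleep, and has not been disturbed.
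\end{proof}

Walking all the particles out of~$I$ shows that a supersolution exists almost surely.
Therefore legal topplings, performed in any order, stabilize~$I$ with the same odometer~$m_{I,\eta}$, which is the smallest supersolution.
The continuous-time dynamics is one such order, so~$M$ and~$S$ can be read from this odometer.
Moreover, \emph{every supersolution selects at least as many jumps out of each end of~$I$ as the legal stabilization does.}

Removing particles, or removing sites from a segment without a wall, can only lower the remaining balances.
So~$m_{I,\eta}$ is non-decreasing in~$\eta$ and, without a wall, in~$I$.

\begin{lemma}
\label{lem_extra}
Let~$\xi'\leq\xi$ be deterministic configurations on a segment, and let~$k=\|\xi\|-\|\xi'\|$.
Then~$M(\xi)\preceq k+M(\xi')$, that is, $S(\xi')\preceq S(\xi)$.
The first inequality also holds if one counts only the particles killed at the left end.
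\end{lemma}

\begin{proof}
Walk the~$k$ extra particles out, stabilize~$\xi'$ with the fresh instructions, and apply Lemma~\ref{lem_least}.
\end{proof}

\subsection{Probability of fixation}

For a configuration~$\eta$ on~$\Z$, let~$m_\eta(x)=\sup_{I\ni x} m_{I,\eta}(x)$, the supremum being over finite segments without a wall.
If~$\eta$ is i.i.d.\ with finite mean~$\rho$, the probability of fixation equals~$\PP(m_\eta(0)<\infty)$, by~\cite[Lemma~4]{RS12}.
Theorem~\ref{thm_RSZ} therefore says that, almost surely,
\begin{equation}
\label{eq_fixation}
m_\eta(0)<\infty\ \text{ if }\rho<\zeta_c\,,
\qquad\qquad
m_\eta(0)=\infty\ \text{ if }\rho>\zeta_c\,.
\end{equation}

\section{Proof of Theorem~\ref{thm_retain}: how many particles a segment retains}
\label{sec_retain}

\subsection{The queue inequality}

In this section~$\eta$ is i.i.d.\ Poisson with mean~$\rho>0$.
Let~$X_N$ be the number of particles killed at the left end when~$\eta$ is stabilized in~$V_N$, without a wall.
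It is integrable, and it is non-decreasing in~$N$ because the odometer is.

\begin{proposition}
\label{prop_queue}
Assume that~$q>0$. For all~$n,N\geq1$ and every~$\sigma:V_n\to\N$,
\begin{equation}
\label{eq_queue}
X_{n+N}\ \preceq\ K+M(\sigma)+\big(X_N-\|\sigma\|\big)^+\,,
\end{equation}
where~$K$ is Poisson with mean~$\rho n$ and the three terms on the right are independent.
\end{proposition}

For the proof, fix~$n$, $N$ and~$\sigma$, and let~$K=\sum_{x\in V_n}\eta(x)$.
For~$f\in\N$, let~$Y_f$ be the number of particles killed when~$\eta+f\delta_n$ is stabilized in~$V_n$ with a wall.
Then~$Y_f$ is non-decreasing in~$f$, and~$Y_f\geq f-n$ because at most~$n$ particles remain.

\subsection{Cutting the segment in two}

\begin{lemma}
\label{lem_cut}
Let~$X'$ be a copy of~$X_N$ independent of~$(Y_f)_{f\in\N}$. Then~$X_{n+N}\preceq Y_{X'}$.
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=.55,yscale=.55]
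\draw[very thick] (0,0) -- node[below]{$V_n$} (6,0);
\draw[line width=2.5pt] (6.2,-.3) -- (6.2,1.5);
\draw[thick,->] (.5,.6) -- (-1,.6) node[left]{$Y_F\leq t$};
\draw[thick,->] (5.6,2.5) node[above]{$F$ added} -- (5.6,1.4);
\draw[thick,->] (4.9,1) -- (5.7,1) to[out=0,in=0] (5.7,.4) -- (4.9,.4);
\node[left] at (4.9,.7) {$A$ bounces};
\draw[very thick] (10,0) -- node[below]{$J$} (17,0);
\draw[thick,->] (10.4,2.5) node[above]{$A$ added} -- (10.4,1.1);
\draw[thick,->] (10.5,.6) -- (9,.6) node[left]{$Z_A$};
\end{tikzpicture}
\caption{The two pieces are stabilized separately. Their odometers form a supersolution on the union as soon as~$Z_A\leq A+F$.}
\label{fig_cut}
\end{figure}

\begin{proof}
Fix~$t\in\N$.
Let~$F$ be the largest~$f$ such that~$Y_f\leq t$, with~$F=-1$ if there is none.
When~$F\geq0$, let~$u$ be the odometer that stabilizes~$\eta+F\delta_n$ in~$V_n$ with a wall, and let~$A$ be its number of bounces.
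These variables depend only on the particles and stacks in~$V_n$.

Let~$J=\{n+1,\dots,n+N\}$.
For~$a\in\N$, let~$v_a$ be the odometer that stabilizes~$\eta+a\delta_{n+1}$ in~$J$, and let~$Z_a$ be the number of particles it sends out of the left end of~$J$.
These variables depend only on the particles and stacks in~$J$.
For each fixed~$a$, Lemma~\ref{lem_extra} and translation invariance give
\begin{equation}
\label{eq_Z}
Z_a\ \preceq\ a+X_N\,.
\end{equation}

We claim that
\begin{equation}
\label{eq_glue}
F\geq0\ \text{ and }\ Z_A\leq A+F
\quad\Longrightarrow\quad
X_{n+N}\leq t\,.
\end{equation}
Let~$w$ be equal to~$u$ on~$V_n$ and to~$v_A$ on~$J$.
Compare its balances, for~$\eta$ on~$V_{n+N}$ without a wall, with those in the two separate pieces (Figure~\ref{fig_cut}).
At site~$n+1$, the~$A$ added particles are replaced by the~$A$ right jumps from~$n$, so the balance is unchanged.
At site~$n$, the~$F$ added particles and the~$A$ arrivals by bouncing are replaced by the~$Z_A$ left jumps from~$n+1$, so the balance changes by~$Z_A-A-F\leq0$.
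No other balance changes, so~$w$ is a supersolution.
It selects~$Y_F\leq t$ left jumps at site~$1$, and~\eqref{eq_glue} follows from Lemma~\ref{lem_least}.

By~\eqref{eq_glue}, the independence of the two pieces, and~\eqref{eq_Z},
\begin{align*}
\PP(X_{n+N}\leq t)
&\ \geq\ \sum_{f,a\geq0}\PP(F=f,\,A=a)\,\PP(Z_a\leq a+f)\\
&\ \geq\ \sum_{f\geq0}\PP(F=f)\,\PP(X_N\leq f)
\ =\ \PP(X'\leq F)
\ =\ \PP(Y_{X'}\leq t)\,.\qedhere
\end{align*}
\end{proof}

\subsection{The piece with a wall}

\begin{lemma}
\label{lem_wall}
If~$f\geq\|\sigma\|$, then~$Y_f\preceq K+f-\|\sigma\|+M(\sigma)$, with~$M(\sigma)$ independent of~$K$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem_least}, it suffices to stabilize~$\eta+f\delta_n$ by acceptable topplings in such a way that the number of particles killed has the stated law.

First walk~$\|\sigma\|$ of the added particles from~$n$ to the positions prescribed by~$\sigma$.
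Each of them reaches its target before it can be killed, since it cannot skip a site.
Walk the other~$K+f-\|\sigma\|$ particles out of~$V_n$.
We are left with the configuration~$\sigma$, all active, and with fresh instructions.

From now on, always topple the rightmost site holding an active particle, and walk any particle that bounces out of~$V_n$ at once.
Between these walks, every sleeping particle lies to the right of every active one.
Indeed, only the rightmost active particle can fall asleep, and a jump can wake only the leftmost sleeper.
So nobody is asleep when site~$n$ is toppled, and the walk that follows a bounce removes one particle without affecting the others.

In this second stage a bounce therefore has the same effect on the configuration as a jump out of the right end.
As the instructions are always fresh, the configuration seen between walks evolves in law as in a legal stabilization of~$\sigma$ without a wall.
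The number of particles killed in this stage is thus distributed as~$M(\sigma)$, independently of~$K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_queue}]
Since~$Y_f$ is non-decreasing in~$f$, Lemma~\ref{lem_wall} gives~$Y_f\preceq K+M(\sigma)+(f-\|\sigma\|)^+$ for every~$f\in\N$.
Condition on~$X'$ in Lemma~\ref{lem_cut}.
\end{proof}

\subsection{The supercritical flow tends to infinity}

Reflecting the line exchanges~$q$ and~$1-q$ and leaves~$\zeta_c$ unchanged.

\begin{lemma}
\label{lem_diverge}
Let~$\rho>\zeta_c$. After reflecting the line if necessary, $q>0$ and~$X_N\to\infty$ in probability.
\end{lemma}

\begin{proof}
Let~$E_+$ be the event that~$X_N=0$ for all~$N$, and let~$E_-$ be its mirror image on the negative half-line.
Suppose that~$E_+$, $E_-$ and~$\{\eta(0)=0\}$ all occur.
Then the odometers of~$\{-N,\dots,-1\}$ and~$\{1,\dots,N\}$, extended by~$0$ at the origin, form a supersolution on~$\{-N,\dots,N\}$.
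This holds for all~$N$, so~$m_\eta(0)=0$, which has probability zero by~\eqref{eq_fixation}.
The three events are independent and the last has positive probability.
After reflection if necessary, we thus have~$\PP(E_+)=0$.
This forces~$q>0$, and it means that~$\PP(X_N=0)\to0$.

Now fix~$k\geq1$, and apply~\eqref{eq_queue} with~$n=k$ and with~$\sigma$ consisting of one particle per site.
We have~$M(\sigma)=0$ if the first instruction at every site is a sleep, so
\[
\PP(X_{k+N}=0)\ \geq\ e^{-\rho k}\,p^k\,\PP(X_N\leq k)\,.
\]
Hence~$\PP(X_N\leq k)\to0$ as~$N\to\infty$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm_retain}]
Let~$\rho>\zeta_c$.
We show that~$\E[S(\sigma)]\leq\rho n$ for all~$\sigma:V_n\to\N$.
This statement is invariant under reflection, so we may assume the conclusion of Lemma~\ref{lem_diverge}.
Taking expectations in~\eqref{eq_queue} and using~$X_N\leq X_{n+N}$, we get
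\[
\E[X_N]\ \leq\ \rho n+\E[M(\sigma)]+\E[X_N]-\E\big[\min(X_N,\|\sigma\|)\big]\,.
\]
Cancel~$\E[X_N]$ and let~$N\to\infty$.
This gives~$\|\sigma\|-\E[M(\sigma)]\leq\rho n$, as claimed.
Finally, let~$\rho$ decrease to~$\zeta_c$.
\end{proof}

\section{Proof of Theorem~\ref{thm_main}}
\label{sec_main}

\subsection{Direct implication}

Conditioning on~$\eta_0$ and applying Theorem~\ref{thm_retain}, we find that for every~$n\geq1$,
\[
\E[M_n]\ =\ \zeta n-\E[S_n]\ \geq\ (\zeta-\zeta_c)\,n\,.
\]

\subsection{Reciprocal and value of the limit}
\label{sec_reciprocal}

Let~$c=\min(\zeta,\zeta_c)$, so that~$\E[S_n]\leq cn$.
The case~$\zeta=0$ is trivial, and otherwise~$c>0$ because~$\zeta_c\geq p$.

Fix~$\rho\in(0,c)$ and empty each site of~$\eta_0$ independently with probability~$1-\rho/\zeta$.
This gives an i.i.d.\ configuration~$\eta'\leq\eta_0$ with mean~$\rho<\zeta_c$.
Define~$M'_n$ and~$S'_n$ from~$\eta'$.
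Particles leave~$V_n$ only when an endpoint topples, so
\[
M'_n\ \leq\ m_{\eta'}(1)+m_{\eta'}(n)\,.
\]
Both terms have the law of~$m_{\eta'}(0)$, which is almost surely finite by~\eqref{eq_fixation}.
Hence~$M'_n/n\to0$ in probability, and the law of large numbers gives~$S'_n/n\to\rho$ in probability.

By Lemma~\ref{lem_extra}, $S'_n\preceq S_n$.
Since~$\rho<c$ is arbitrary, the bounded variable~$(c-S_n/n)^+$ tends to~$0$ in probability.
Using~$\E[S_n]\leq cn$, we obtain
\[
\E\big|S_n/n-c\big|\ \leq\ 2\,\E\big[(c-S_n/n)^+\big]\ \longrightarrow\ 0\,.
\]
By the law of large numbers, $(M_n+S_n)/n\to\zeta$ in~$L^1$, and therefore~$M_n/n\to\zeta-c=(\zeta-\zeta_c)^+$ in~$L^1$.
In particular~$\E[M_n]/n\to0$ whenever~$\zeta\leq\zeta_c$, the critical case included.
This completes the proof of Theorem~\ref{thm_main}.\qed

\end{document}
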